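\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\LNC}{\Lambda_{\mathrm{NC}}}

\title{Fermions on noncommutative branes:\\ induced gravity off shell and at finite matrix size}
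\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gravitational action induced by the fermions of a Yang-Mills matrix model on an arbitrarily embedded compact brane. No equation of motion is imposed, and commutators are not replaced by Poisson brackets. The main tool is an expansion of the heat trace of the finite matrix Dirac operator, proved to all orders with remainders uniform in the matrix size. In four dimensions it gives every divergent term, including the logarithm, for cutoffs up to the scale of noncommutativity. A second Einstein-Hilbert term appears, built from the embedding metric, and it overtakes the usual one above that scale. We also prove that the matrix spectrum converges to the semi-classical one, and obtain the coefficient of $\log N$ in the one-loop action of the IKKT model on any such four-dimensional brane.
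\end{abstract}

\tableofcontents

\section{Introduction}

Matrix models offer a description of space-time in which geometry is a derived concept. In models of Yang-Mills type, such as the IKKT model \cite{IKKT}, almost commuting Hermitian matrices $X^a$ describe a symplectic manifold embedded in $\R^D$. Fields on this brane propagate in an effective metric $\Gt$, which is built from the Poisson tensor $\theta$ and the embedding metric $g$ \cite{Branes}. Following Sakharov \cite{Sakharov}, one expects their quantum fluctuations to generate an action for this geometry.

For fermions, the induced action was computed by Klammer and Steinacker, first for flat embeddings \cite{KS1} and then for curved branes \cite{KS2}. They replaced commutators by Poisson brackets and evaluated the term quadratic in the cutoff $\Lambda$. Their covariant result covers on-shell geometries and geometries with $\Gt=g$. It leaves open the general geometry and the logarithmic term. It also leaves open whether the replacement is legitimate inside a loop, where modes of high momentum contribute.

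The last question has been approached from two sides. Perturbation theory around the Moyal plane shows that corrections of order $\Lambda^6/\LNC^4$ occur, where $\LNC$ is the scale of noncommutativity \cite{GSW}. Blaschke, Steinacker and Wohlgenannt \cite{BSW} carried out this expansion for fermions up to operator dimension six. They identified its small parameters and reassembled the result as an $SO(D)$-invariant matrix action. On curved backgrounds, Steinacker's string modes \cite{String} approximate loop traces by integrals over two copies of the brane. This approximation was examined on the fuzzy sphere in \cite{ST}, and it underlies current work on one-loop gravity in the IKKT model \cite{OneLoop,Review}. The semi-classical Dirac operator itself was analysed further in \cite{BaS}. To our knowledge, no expansion of the matrix heat trace with controlled errors has been available on a general curved brane.

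In this paper we prove such an expansion, Theorem \ref{thm:heat}, in any dimension and codimension. Its leading term is the string-mode integral, and its coefficients reduce to the Seeley-de Witt coefficients in the semi-classical limit. Our main result is the four-dimensional action \eqref{main} which follows from it. Its $\Lambda^2$ term holds for every geometry and contains both cases of \cite{KS2}, see \eqref{KSform}. The $\log\Lambda$ term and the $\Lambda^6/\LNC^4$ term are obtained in closed form, to all orders in the deformation of the brane. The same expansion gives convergence of the spectrum, Corollary \ref{cor:spec}, and the one-loop formula \eqref{ikkt} for the IKKT model.

We work in Euclidean signature and consider only the modulus of the fermion determinant. The proof of the uniform expansion and a curvature identity are placed in the Appendices.

\section{The matrix model and its backgrounds}

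The model is
\begin{equation}
S=-\tfrac14\Tr[X^a,X^b][X^a,X^b]+\Tr\Psi^\dagger\gamma_a[X^a,\Psi],
\qquad \{\gamma_a,\gamma_b\}=2\delta_{ab},
\end{equation}
with $a,b=1,\dots,D$. A brane is a closed symplectic manifold $\cM$ of dimension $2n$ with a smooth embedding $x:\cM\to\R^D$. We write $\{f,f'\}=\theta^{\mu\nu}\partial_\mu f\partial_\nu f'$, and $\Omega=\rho\,d^{2n}y$ for the symplectic volume.

\paragraph{Quantization of the brane.}
Let $W$ be Weyl quantization on $L^2(\R^n)$, with $[W(y^\mu),W(y^\nu)]=i\hbar\bar\theta^{\mu\nu}$ for the standard symplectic matrix $\bar\theta$. Let $\star$ be the Moyal product. The sign $\equiv$ means equality up to $O(\hbar^\infty)$ in operator norm.

A \emph{quantization} of $\cM$ is a family of linear maps $\cQ:C^\infty(\cM)\to\End\cH$, indexed by a sequence $\hbar\to0$, with $N=\dim\cH<\infty$, $\cQ(1)=1$ and $\cQ(\bar f)=\cQ(f)^\dagger$, which is locally equivalent to $W$. This means the following. Every point has a Darboux chart $U\subset\R^{2n}$, uniformly bounded maps $V:L^2(\R^n)\to\cH$, and a formal series $\kappa=1+\hbar\kappa_1+\dots$ of differential operators, such that
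\begin{equation}\label{chart}
\begin{gathered}
\cQ(f)VW(\chi)\equiv VW(\kappa f\star\chi),\qquad V^\dagger VW(\chi)\equiv W(\chi),\\
\cQ(\chi)\equiv VW(\kappa\chi)V^\dagger
\end{gathered}
\end{equation}
for $f\in C^\infty(\cM)$ and $\chi\in C_c^\infty(U)$. We call $\cQ$ \emph{normalized} if one can take $\kappa_1=0$ in every chart. The matrix background is $X^a=\cQ(x^a)$.

By \eqref{chart} and a partition of unity, $\hbar^{-1}[\cQ(f),\cQ(f')]$ has a full expansion in operators $\hbar^j\cQ(\cdot)$ which starts with $i\cQ(\{f,f'\})$. Likewise
\begin{equation}\label{HS}
(2\pi\hbar)^n\Tr\cQ(f)^\dagger\cQ(f')=\int\Omega\,\bar ff'+O(\hbar).
\end{equation}
In particular $N$ is of order $\hbar^{-n}$.

\paragraph{Examples.}
Berezin-Toeplitz quantization of a compact prequantizable K\"ahler manifold is of this type. A local Darboux map to $\mathbb C^n$ is quantized by a microlocally unitary operator. This operator conjugates Toeplitz operators into Toeplitz operators up to $O(\hbar^\infty)$, and changes their symbols by a series $1+O(\hbar)$ of differential operators; see \cite{Charles2} and \cite[Sect.~2.3]{Deleporte}. The Bargmann transform then leads to $W$ \cite[Ch.~13]{Zworski}.

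If a half-form bundle exists, one can quantize with it and use the normalized symbols of \cite[Sect.~1.3]{Charles1}. The product of symbols is then $ff'+\frac{i\hbar}2\{f,f'\}+O(\hbar^2)$, and the commutator is $i\hbar\{f,f'\}+O(\hbar^3)$. Hence $\kappa_1$ is a real derivation of both the product and the bracket, so it is locally Hamiltonian. It is removed by $V\to Ve^{iW(h)}$ for a suitable real $h$, and $\cQ$ is normalized.

The complex structure in these examples is auxiliary and need not be related to the embedding. It places no local restriction on the pair $(\theta,g)$.

\paragraph{Effective metric.}
We use the matrix-valued function $\Theta^{ab}=\{x^a,x^b\}$ and the vector fields $E^a=\{x^a,\cdot\}$, and set
\begin{equation}
g_{\mu\nu}=\partial_\mu x^a\partial_\nu x^a,\qquad
G^{\mu\nu}=\theta^{\mu\alpha}\theta^{\nu\beta}g_{\alpha\beta},\qquad
e^{-\sigma}=\rho/\sqrt g .
\end{equation}
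In four dimensions the effective metric is $\Gt^{\mu\nu}=e^{-\sigma}G^{\mu\nu}$, and $\sqrt{\Gt}=\sqrt g$. Hamiltonian vector fields preserve $\Omega$, so that $E^aE^a=e^\sigma\Delta_{\Gt}$.

The second fundamental form is $K_{\mu\nu}=\nabla_\mu\partial_\nu x$, where $\nabla$ belongs to $g$. Its trace is $H=\Delta_gx$. The semi-classical equation of motion is $J=0$, with
\begin{equation}
J^a=E^bE^bx^a .
\end{equation}
It has no closed embedded solutions, so an off-shell treatment is necessary for the finite matrices considered here.

\section{Fermions}

Let $Z^a=\hbar^{-1}[X^a,\cdot\,]$, acting on $\End\cH$ with the Hilbert-Schmidt norm. The matrix Dirac operator $\slashed D=\gamma_aZ^a$ satisfies
\begin{equation}
\slashed D^2=Z^aZ^a+\tfrac12\gamma_{ab}[Z^a,Z^b].
\end{equation}
It is useful to treat a slightly larger class of operators. Let $\pi$ be a unitary representation of $so(D)$ of dimension $k$, and let $w>0$ be a smooth function. On $\mathbb C^k\otimes\End\cH$ we define
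\begin{equation}\label{P}
\cP=\mathsf w\big(Z^aZ^a+2\pi([Z,Z])\big),\qquad
\mathsf w\Phi=\tfrac12\big(\cQ(w)\Phi+\Phi\cQ(w)\big),
\end{equation}
where $[Z,Z]$ is the antisymmetric matrix with entries $[Z^a,Z^b]$. Dirac spinors correspond to $\pi(A)=\frac14A^{ab}\gamma_{ab}$, for which $\cP=\mathsf w\slashed D^2$.

Replacing $Z^a$ by $iE^a$ and using $[E^a,E^b]=\{\Theta^{ab},\cdot\}$ gives the elliptic differential operator
\begin{equation}\label{Pcl}
P=-w\big(E^aE^a+2\{\pi(\Theta),\cdot\}\big).
\end{equation}
The choice $w=1$ gives the bare operator used in \cite{BSW}. The choice $w=e^{-\sigma}$ gives the one used in \cite{KS2}.

\section{Quantization}

We regularize $-\frac12\Tr\log\cP$ by
\begin{equation}\label{Gamma}
\Gamma_\Psi=\frac12\int_0^1\frac{dt}t\,e^{-1/(2t\Lambda^2)}\,\Tr e^{-t\cP}.
\end{equation}
The upper limit is an infrared regulator, needed because $\slashed D$ has zero modes. The factor 2 in the exponent reproduces the normalization of the final formulae of \cite{KS2}.

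The Seeley-de Witt coefficients of $P$ are defined by $\Tr e^{-tP}\sim(4\pi t)^{-n}\sum_jt^{j/2}a_j$ as $t\to0$. No such expansion can hold for $\cP$ at fixed $\hbar$, since its heat trace tends to $kN^2$. The correct statement involves the additional variable $L=\hbar/\sqrt t$.

\begin{theorem}\label{thm:heat}
For every brane, quantization, $\pi$ and $w$, there are functions $B_j\in C^\infty(\R)$ such that for every integer $r\ge0$
\begin{equation}\label{heat}
\Tr e^{-t\cP}=(4\pi t)^{-n}\sum_{0\le j<r}t^{j/2}B_j\big(\hbar/\sqrt t\big)+O(\tau^{r-2n}),
\qquad\tau=\sqrt{t+\hbar^2}.
\end{equation}
This holds uniformly for $0<t\le1$ and small $\hbar$, and $\|e^{-t\cP}\|$ is bounded in the same range. Moreover:
\begin{enumerate}
\item[(a)] $B_j(-L)=(-1)^jB_j(L)$ and $B_j(0)=a_j$.
\item[(b)] With $\bar w=\frac12(w(p)+w(q))$,
\begin{equation}\label{B0}
B_0(L)=\frac k{(\pi L^2)^n}\int_{\cM\times\cM}\Omega_p\,\Omega_q\;e^{-\bar w|x(p)-x(q)|^2/L^2}.
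\end{equation}
\item[(c)] $B_1=0$ if the quantization is normalized.
\item[(d)] $B_j$ is a linear combination of traces of products of at most $j$ generators of $\pi$, with coefficients independent of $\pi$. The terms with at least one generator contribute $O(t\,\tau^{j-2n-2})$ to \eqref{heat}.
\end{enumerate}
\end{theorem}

The proof is given in Appendix A. Formula \eqref{B0} is the string-mode approximation of \cite{String}, and $L$ is the length of the strings which contribute. The theorem supplies its corrections and shows that it remains valid for strings much shorter than the size $\sqrt\hbar$ of a quantum cell.

A first consequence is that the matrix operator has no spurious low-lying modes.

\begin{corollary}\label{cor:spec}
Let $w=1$. For each $m$, the $m$-th eigenvalue of $\cP$, counted with multiplicity, converges to the $m$-th eigenvalue of $P$ as $\hbar\to0$.
\end{corollary}

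\begin{proof}
Both operators are self-adjoint. Let $\mu_\hbar$ and $\mu_P$ be their eigenvalue counting measures. By Theorem \ref{thm:heat}, $\cP\ge-C$ and $\int e^{-t\lambda}d\mu_\hbar\le Ct^{-n}$ for $t\le1$. Every subsequence of $\mu_\hbar$ therefore has a vague limit point $\mu$. The bound at $t/2$ controls the tails at $t$, so the Laplace transforms converge as well.

If $P\varphi=\lambda\varphi$, then $(\cP-\lambda)\cQ(\varphi)=O(\hbar)$ in operator norm. By \eqref{HS}, orthonormal eigenfunctions give asymptotically orthonormal approximate eigenvectors. Hence $\mu\ge\mu_P$.

Now let $\hbar\to0$ in \eqref{heat} at fixed $t$, with $r=2n+1$. By (a), $\int e^{-t\lambda}d(\mu-\mu_P)=O(\sqrt t)$. Letting $t\to0$, Fatou's lemma shows that the positive measure $\mu-\mu_P$ has mass zero.
\end{proof}

\section{Evaluation of the coefficients}

From now on $2n=4$.

\subsection{$\cE$ for general geometries}

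Take first $w=e^{-\sigma}$. Define an $so(D)$ connection and its curvature by
\begin{equation}\label{A}
A_\mu^{ab}=G_{\mu\nu}\theta^{\alpha\nu}\partial_\alpha\Theta^{ab},\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\end{equation}
Indices on $A$ and $F$ are raised with $\Gt$. Squared norms are summed over all values of all indices. Then \eqref{Pcl} reads $P=-(\Delta_{\Gt}+2\pi(A^\mu)\partial_\mu)$.

The density $\sqrt{\Gt}A^\mu=\rho\{\Theta,y^\mu\}$ has zero divergence, again because Hamiltonian vector fields preserve $\Omega$. Thus $\widetilde\nabla_\mu A^\mu=0$ identically. Completing the square gives, with no use of the equation of motion,
\begin{equation}\label{E}
P=-\big(\widetilde\nabla+\pi(A)\big)^2-\cE,\qquad \cE=-\pi(A_\mu)\pi(A^\mu).
\end{equation}
For an operator of this form one has \cite{Gilkey,Vassilevich}
\begin{equation}\label{gilkey}
\begin{split}
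a_2&=\int\sqrt{\Gt}\,\tr\big(\cE+\tfrac16R[\Gt]\big),\\
a_4&=\int\sqrt{\Gt}\,\tr\Big(\tfrac12\big(\cE+\tfrac16R[\Gt]\big)^2+\tfrac1{12}\pi(F_{\mu\nu})\pi(F^{\mu\nu})+\tfrac1{180}I[\Gt]\Big),
\end{split}
\end{equation}
where $I=|\mathrm{Riem}|^2-|\mathrm{Ric}|^2$.

For spinors we use $\frac12\{\gamma_{ab},\gamma_{cd}\}=\gamma_{abcd}+\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd}$, together with
$A_\mu^{ab}A^{\mu\,cd}=e^{-\sigma}g^{\mu\nu}\partial_\mu\Theta^{ab}\partial_\nu\Theta^{cd}$. This gives
\begin{equation}\label{Espin}
\cE=\tfrac18|A|^2-\tfrac1{16}\gamma_{abcd}S^{abcd},\qquad
|A|^2=e^{-\sigma}|d\Theta|_g^2,\qquad S^{abcd}=\Gt^{\mu\nu}A_\mu^{[ab}A_\nu^{cd]},
\end{equation}
with antisymmetrization of weight one. The remaining traces are $\tr(\gamma_{abcd}S^{abcd})^2=24k|S|^2$ and $\tr\pi(F_{\mu\nu})\pi(F^{\mu\nu})=-\frac k8|F|^2$. The integrands in \eqref{gilkey} are therefore $k\cL_2$ and $k\cL_4$, with
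\begin{align}
\cL_2&=\tfrac16R[\Gt]+\tfrac18e^{-\sigma}|d\Theta|_g^2,\label{L2}\\
\cL_4&=\tfrac12\cL_2^2+\tfrac3{64}|S|^2-\tfrac1{96}|F|^2+\tfrac1{180}I[\Gt].\label{L4}
\end{align}

\paragraph{Other weights.}
Put $u=e^{-\sigma}/w$. The operator is now $u^{-1}$ times \eqref{E}, and its metric is $u\Gt_{\mu\nu}$. By conformal covariance of $-(\widetilde\nabla+\pi(A))^2+R/6$, it is conjugate to an operator with the same connection, in which $\cE+R/6$ is divided by $u$. The integral of $I$ is conformally invariant, since $I$ is a combination of the squared Weyl tensor and the Euler density. Hence
\begin{equation}\label{aj}
a_0=k\int\sqrt g\,u^2,\qquad a_2=k\int\sqrt g\,u\,\cL_2,\qquad a_4=k\int\sqrt g\,\cL_4 .
\end{equation}
The same argument shows that $a_4$ is independent of $w$ for every $\pi$.

\subsection{The first noncommutative correction}

We also need the coefficient $b$ in $B_0(L)=a_0+bL^2+O(L^4)$. This is a Laplace expansion of a kind familiar from Gaussian kernels on submanifolds \cite{CL}. Only a neighbourhood of $p=q$ contributes to \eqref{B0}. There we write $p,q=\exp_y(\pm v/2)$, using the metric $g$.

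The geodesic flow preserves the Liouville measure on $T\cM$. To second order in $v$, the Jacobian is therefore the same as that of normal coordinates. To this relative order,
\begin{equation}
\begin{split}
\Omega_p\,\Omega_q&=e^{-2\sigma}\big(1-\tfrac16\mathrm{Ric}(v,v)-\tfrac14\nabla^2\sigma(v,v)\big)\sqrt g\,d^4y\,d^4v,\\
|x(p)-x(q)|^2&=|v|^2-\tfrac1{12}|K(v,v)|^2,\qquad \bar w=w+\tfrac18\nabla^2w(v,v).
\end{split}
\end{equation}
The leading Gaussian has covariance $s\,g^{\mu\nu}$ with $s=L^2/2w$. Wick's theorem and the Gauss equation $R[g]=|H|^2-|K|^2$ give
\begin{equation}
\langle|K(v,v)|^2\rangle=s^2\big(3|H|^2-2R[g]\big),\qquad
\langle|v|^2\nabla^2w(v,v)\rangle=6s^2\Delta_gw .
\end{equation}
Adding the four contributions, we find
\begin{equation}
b=\frac k{16}\int\sqrt g\;e^{-2\sigma}w^{-3}\Big(|H|^2-2R[g]-2\Delta_g\sigma-3\frac{\Delta_gw}w\Big).
\end{equation}
For both $w=1$ and $w=e^{-\sigma}$, integration by parts turns this into
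\begin{equation}\label{LNC}
b=\frac k{16}\int\sqrt g\;e^\sigma u^3\cL_{\mathrm{NC}},\qquad
\cL_{\mathrm{NC}}=|H|^2-2R[g]-4|d\sigma|_g^2 .
\end{equation}

\section{The induced action}

\subsection{Fermions at finite matrix size}

The physical Poisson tensor is $\hbar\theta$, so the local scale of noncommutativity is given by $\LNC^{-4}=\hbar^2e^\sigma$. We also introduce the local cutoff $\Lambda_x^2=u\Lambda^2$. It equals $\Lambda^2$ for the weight of \cite{KS2}.

\begin{theorem}\label{thm:main}
Consider any four-dimensional brane with a normalized quantization, and let $w=1$ or $w=e^{-\sigma}$. Uniformly for $\Lambda\ge1$ and small $\hbar$,
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
\Gamma_\Psi=\frac k{16\pi^2}\int d^4y\sqrt g\,\Big(&2\Lambda_x^4+\Lambda_x^2\,\cL_2+\frac{\Lambda_x^6}{2\LNC^4}\,\cL_{\mathrm{NC}}+\cL_4\log\Lambda\Big)\\
&+O\big(1+\hbar^4\Lambda^8\big),
\end{aligned}\;}
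\end{equation}
with $\cL_2$, $\cL_4$ and $\cL_{\mathrm{NC}}$ given by \eqref{L2}, \eqref{L4} and \eqref{LNC}. If the quantization is not normalized, the only change is an additional ordering term $\hbar\Lambda^4B_1'(0)/8\pi^2$.
\end{theorem}

\begin{proof}
For $t\ge\hbar^2$ we have $L\le1$. Use \eqref{heat} with $r=5$, and expand each $B_j$ at $L=0$ according to its parity. This gives
\begin{equation}\label{short}
16\pi^2\Tr e^{-t\cP}=\frac{a_0+\hbar B_1'(0)}{t^2}+\frac{a_2}t+a_4+\frac{\hbar^2b}{t^3}
+O\Big(\sqrt t+\frac\hbar t+\frac{\hbar^4}{t^4}\Big).
\end{equation}
For $t\le\hbar^2$ the left side is $O(\hbar^{-4})$, and every displayed term on either side is $O(\hbar^4/t^4)$. So \eqref{short} holds for all $0<t\le1$.

Now insert \eqref{short} into \eqref{Gamma}. The integral $\int_0^1dt\,t^{-m-1}e^{-1/(2t\Lambda^2)}$ equals $(m-1)!\,(2\Lambda^2)^m+O(1)$ for $m\ge1$, and $2\log\Lambda+O(1)$ for $m=0$. The claim follows from \eqref{aj}, \eqref{LNC} and Theorem \ref{thm:heat}(c).
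\end{proof}

For $\Lambda=O(\LNC)$ the remainder is bounded, so \eqref{main} contains all divergent terms. For $\LNC\ll\Lambda\ll\hbar^{-1}$ the remainder is still small compared with $\hbar^2\Lambda^6$. In that range $\cL_{\mathrm{NC}}$ dominates $\cL_2$, unless $b$ happens to vanish.

\subsection{A comparison with the semi-classical result}

Let $J^T$ be the tangential part of $J$, and write $R_{\theta\theta}=R[g]_{\mu\nu\alpha\beta}\theta^{\mu\nu}\theta^{\alpha\beta}$. In Appendix B we prove the pointwise identity
\begin{equation}\label{KSform}
\cL_2=-\tfrac13R[\Gt]+\tfrac14e^\sigma\Delta_{\Gt}e^{-\sigma}+\tfrac18e^{-\sigma}R_{\theta\theta}
+\tfrac14e^{-\sigma}\big(H\cdot J-\operatorname{div}_gJ^T\big).
\end{equation}
It is local and does not require compactness. On shell the last term vanishes. For $\Gt=g$ the vector $J=e^\sigma H$ is normal, and the last term becomes $\frac14|\Delta_gx|^2$. These are the two actions of \cite{KS2}. The dilaton term is written there as $\frac14e^{-\sigma}\Delta_{\Gt}e^\sigma$, which differs from ours by a total derivative.

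\subsection{A comparison with exact spectra}

\paragraph{Fuzzy $S^2\times S^2$.}
On a unit sphere with $\Theta^{ab}=\epsilon^{abc}x^c$ one has $A^{ab}=x^bdx^a-x^adx^b$ and $F^{ab}=-3\,dx^a\wedge dx^b$. For the product of two spheres, $\sigma=0$, $\Gt=g$ and
\begin{equation}
R=I=4,\qquad |H|^2=|A|^2=8,\qquad S=0,\qquad |F|^2=72 .
\end{equation}
Our formulae give $\cL_2=\frac53$, $\cL_4=\frac{25}{18}-\frac34+\frac1{45}=\frac{119}{180}$ and $\cL_{\mathrm{NC}}=0$.

On one fuzzy sphere, $\slashed D$ has eigenvalues $l$ and $-l-1$, with multiplicities $2l+2$ and $2l$. The truncation at $l\sim2/\hbar$ has an effect exponentially small in $L^{-2}$, in agreement with $b=0$. Apart from it, the heat trace per spinor component is
\begin{equation}
1+2\sum_{l\ge1}le^{-tl^2}=t^{-1}\big(1+\tfrac56t-\tfrac1{60}t^2+\dots\big).
\end{equation}
Its square is $t^{-2}(1+\frac53t+\frac{119}{180}t^2+\dots)$, as predicted.

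\paragraph{Fuzzy torus.}
For a product of four unit circles in $\R^8$, the operator $Z^aZ^a$ has eigenvalues $\sum_\mu4\hbar^{-2}\sin^2(\hbar l_\mu/2)$ with integers $l_\mu$. Expanding the sine corrects the heat trace by a factor $(1+L^2/16+\dots)^4$. This agrees with $b/a_0=|H|^2/16=\frac14$.

\subsection{The IKKT model}

Let $D=10$ and $w=1$. In the background gauge, the real part of the full one-loop action is \cite{IKKT,BS2}
\begin{equation}
\Gamma_{\mathrm{IKKT}}=\tfrac12\Str\log(\cP+m^2),\qquad
\Str=\Tr_{\mathbf{10}}-\tfrac12\Tr_{\mathbf{16}}-2\Tr_{\mathbf 1},
\end{equation}
where the subscript indicates $\pi$. We have added a fixed infrared regulator $m^2$ such that $\cP+m^2\ge1$ for all small $\hbar$; it exists by Theorem \ref{thm:heat}. There is no ultraviolet cutoff.

\begin{corollary}
For every four-dimensional brane in $\R^{10}$ and every quantization,
\begin{equation}\label{ikkt}
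\Gamma_{\mathrm{IKKT}}=-\frac{\log N}{64\pi^2}\int d^4y\sqrt g\,
\Big(\tr_{\mathbf{10}}\big[(A_\mu A^\mu)^2\big]-\tfrac18|A|^4-\tfrac34|S|^2\Big)+O(1).
\end{equation}
\end{corollary}

\begin{proof}
The supertrace of a product of at most three generators vanishes \cite{IKKT}. Indeed $10-8-2=0$, the generators are traceless, the quadratic trace in $\mathbf{16}$ is twice that in $\mathbf{10}$, and $so(10)$ has no symmetric cubic invariant.

Put $f(t)=\Str e^{-t\cP}$. Then $f(0)=0$ and $\Gamma_{\mathrm{IKKT}}=-\frac12\int_0^\infty\frac{dt}te^{-m^2t}f(t)$. By Theorem \ref{thm:heat}(d), the terms with $j\le3$ drop out of \eqref{heat}. We take $r=5$ and split the integral into four ranges.
\begin{itemize}
\item For $t\le\hbar^6$ we use $|f(t)|\le Ct\|\cP\|N^2=O(t\hbar^{-6})$.
\item For $\hbar^6\le t\le\hbar^2$, part (d) gives $f(t)=O(t/\hbar^2+\hbar)$.
\item For $t\ge1$ we have $\Tr e^{-t(\cP+m^2)}\le e^{1-t}\Tr e^{-(\cP+m^2)}\le Ce^{-t}$.
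\item For $\hbar^2\le t\le1$, part (a) gives $f(t)=\hat a_4/16\pi^2+O(\hbar^2/t+\sqrt t)$, where $\hat a_4$ is $a_4$ with the trace replaced by the supertrace.
\end{itemize}
Everything except the constant in the last range integrates to $O(1)$. Therefore $\Gamma_{\mathrm{IKKT}}=-\frac{\hat a_4}{32\pi^2}\log\hbar^{-2}+O(1)$, and $\log\hbar^{-2}=\log N+O(1)$.

The only term of \eqref{gilkey} with four generators is $\frac12\cE^2$. By \eqref{Espin}, $\frac12\tr_{\mathbf{16}}\cE^2=\frac18|A|^4+\frac34|S|^2$. Together with \eqref{E} this gives \eqref{ikkt}.
\end{proof}

For $S^2\times S^2$ the bracket in \eqref{ikkt} is $12-8=4$ and the volume is $16\pi^2$. We obtain $-\log N$, the value found for this background by Imai, Kitazawa, Takayama and Tomino \cite{Imai}.

\section{Conclusion}

We have derived the fermion-induced gravitational action from finite matrices, for arbitrary embeddings and with an error bound. For $\Lambda\ll\LNC$ the semi-classical treatment of \cite{KS2} gives the leading two-derivative terms, and \eqref{KSform} extends it to all geometries. The logarithmic term contains a Yang-Mills action for the composite connection \eqref{A}.

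Above $\LNC$ the leading curvature term belongs to the embedding metric. It depends on the Poisson tensor only through the scalar $\sigma$, so it contains no coupling of the type $R_{\theta\theta}$. It is also independent of the spin, and cancels in the IKKT model together with the other power divergences. What remains there is the logarithm \eqref{ikkt}.

Our estimates use Euclidean signature and a single smooth embedding. Lorentzian backgrounds, intersecting branes, and the fuzzy extra dimensions of fixed matrix size used in \cite{OneLoop} require further work.

\section*{Appendix A: Proof of Theorem \ref{thm:heat}}
\addcontentsline{toc}{section}{Appendix A: Proof of Theorem \ref{thm:heat}}

We construct an approximate heat operator, as in the classical theory \cite{Gilkey}. The point is to find a class of symbols for which the estimates are uniform in $\hbar$.

\paragraph{Localization.}
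Choose a finite partition of unity subordinate to charts \eqref{chart}. Take it so fine that two members whose supports meet are supported in a common chart. Fix an ordered pair $(\chi,\chi')$ of members, with bounded charts $(U,V,\kappa)$ and $(U',V',\kappa')$. If the supports meet, we take the charts equal. Otherwise we translate $U'$ in $\R^{2n}$ away from $U$, which changes $V'$ by a unitary.

Choose real $\psi\in C_c^\infty(U)$ and $\psi'\in C_c^\infty(U')$, equal to 1 near $\supp\chi$ and $\supp\chi'$ respectively. By Borel's lemma there are functions $x^a_\hbar,w_\hbar$ on $\R^{2n}$, smooth in $(y,\hbar)$ and with fixed compact support, whose Taylor series in $\hbar$ are $\kappa x^a,\kappa w$ near $\supp\psi$ and $\kappa'x^a,\kappa'w$ near $\supp\psi'$. Since $x$ is an embedding, in both cases
\begin{equation}\label{lip}
|x_0(p)-x_0(q)|\ge c\,|p-q|\quad\text{on}\quad\Sigma=\supp\chi\times\supp\chi',\qquad c>0 .
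\end{equation}

Let $\cP_0$ be the operator \eqref{P} built from $W(x_\hbar^a)$ and $W(w_\hbar)$. It acts on $\mathbb C^k$-valued Hilbert-Schmidt operators on $L^2(\R^n)$. Put $\cV\Phi=V\Phi V'^\dagger$ and $\Pi\Phi=W(\psi)\Phi W(\psi')$. Repeated use of \eqref{chart} and its adjoint gives
\begin{equation}\label{inter}
\cP\cV\Pi\equiv\cV\cP_0\Pi,\qquad \cV^\dagger\cV\Pi\equiv\Pi .
\end{equation}

Weyl symbols identify Hilbert-Schmidt operators with $L^2(\R^{2n})$, unitarily up to a constant. Let $\Op$ denote Weyl quantization on this space, in variables $(y,\xi)$ and with Planck constant 1. The map $\Phi\mapsto W(f)\Phi W(f')$ is exactly $\Op(f(p)f'(q))$, where
\begin{equation}
p=y-\tfrac\hbar2\bar\theta\xi,\qquad q=y+\tfrac\hbar2\bar\theta\xi .
\end{equation}
For plane waves this is the Weyl relation, and the general case follows by Fourier transformation. In particular, $Z^a$ has the symbol
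\begin{equation}\label{z}
z^a_\hbar=\frac{x^a_\hbar(p)-x^a_\hbar(q)}\hbar
=-\bar\theta^{\mu\nu}\xi_\nu\int_0^1ds\;\partial_\mu x^a_\hbar\big(q+s(p-q)\big).
\end{equation}
Let $z^a$ be the same expression with $x_0$ in place of $x_\hbar$. Set $\lambda=\bar w\,z^az^a$, with $\bar w$ formed from $w_0$. By \eqref{lip}, $\lambda\ge c'|\xi|^2$ whenever $(p,q)\in\Sigma$.

\paragraph{A class of symbols.}
A \emph{polynomial of degree $j$} will mean a finite sum of terms
\begin{equation}\label{mono}
c(p,q)\,t^l\hbar^m\xi^\alpha,\qquad l,m\ge0,\qquad 2l+m-|\alpha|=j,
\end{equation}
where $c$ is matrix valued and bounded with all its derivatives. The degree is the homogeneity under $(t,\hbar,\xi)\to(s^2t,s\hbar,\xi/s)$. It is preserved by $\partial_y$, raised by 1 by $\partial_\xi$, and raised by 2 by integration in $t$. By \eqref{z}, $z^a$ has degree $-1$ and $t\lambda$ has degree 0. It is essential that no negative power of $\hbar$ occurs.

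Write $O_\cS(\tau^j)$ for a symbol which, as a function of $y$ and $\eta=\tau\xi$, is $\tau^j$ times a bounded family in the Schwartz space. If $a$ is a polynomial of degree $j$ whose coefficients are supported in $\Sigma$, then
\begin{equation}\label{schwartz}
a\,e^{-t\lambda}=O_\cS(\tau^j).
\end{equation}
To see this, put $\hat t=t/\tau^2$ and $\hat h=\hbar/\tau$, so that $\hat t+\hat h^2=1$. The term \eqref{mono} becomes $\tau^jc(p,q)\hat t^l\hat h^m\eta^\alpha$, with $p,q=y\mp\frac12\hat h\bar\theta\eta$. On its support $y$ is bounded. Every derivative of $\tau^{-j}ae^{-t\lambda}$ in $(y,\eta)$ is bounded by a polynomial in $\eta$ times $e^{-c'\hat t|\eta|^2}$. If $\hat t\ge\frac12$, this decays rapidly. Otherwise $\hat h^2\ge\frac12$, and $\eta$ is bounded on the support. This proves \eqref{schwartz}.

In the variables $(y,\eta)$, $\Op$ is semi-classical Weyl quantization with Planck constant $\tau$. The symbol $\tau z^a_\hbar$ and all its derivatives are uniformly $O(1+|\eta|)$. The symbols of $\mathsf w$ and $\Pi$ and all their derivatives are uniformly bounded. We use two standard facts \cite[Chs.~7, 9]{DS}, \cite[Ch.~4]{Zworski}:
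\begin{enumerate}
\item[(i)] The Moyal product of such a symbol with an $O_\cS(1)$ symbol equals the first $r$ terms of its formal expansion, up to $O_\cS(\tau^r)$.
\item[(ii)] An $O_\cS(1)$ symbol gives an operator of norm $O(1)$ and of trace norm $O(\tau^{-2n})$.
\end{enumerate}

\paragraph{The approximate heat operator.}
Fix $r\ge2n+2$ and make the ansatz $e=\sum_{j<r}e_je^{-t\lambda}$, with $e_j$ of degree $j$. The formal symbol of $\cP_0$ is the scalar $\lambda$ plus polynomials of degree at least $-1$. The generators of $\pi$ occur only in the latter, because the leading term of $[Z^a,Z^b]$ cancels.

Consider the part of degree $j-2$ in the formal symbol of $(\partial_t+\cP_0)\Op(e)$. The two terms $\pm\lambda e_j$ cancel. Setting the rest to zero expresses $\partial_te_j$ as a linear differential expression in $e_0,\dots,e_{j-1}$. We integrate these equations in turn, taking for $e_j|_{t=0}$ the term of order $\hbar^j$ in $(\kappa\chi)(p)\,(\kappa'\chi')(q)$. By induction, $e_j$ is a polynomial of degree $j$ with coefficients supported in $\Sigma$. In particular $e_0=\chi(p)\chi'(q)$.

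By \eqref{schwartz} and (i), the symbol of $(\partial_t+\cP_0)\Op(e)$ is $O_\cS(\tau^{r-2})$. The symbol of $1-\Pi$ vanishes near $\Sigma$. Hence the symbols of $(1-\Pi)\Op(e)$ and of $(\partial_t+\cP_0)(1-\Pi)\Op(e)$ are $O_\cS(\tau^\infty)$. Now define
\begin{equation}
\cU(t)=\sum_{(\chi,\chi')}\cV\,\Pi\Op(e)\,\cV^\dagger,\qquad \cR(t)=(\partial_t+\cP)\,\cU(t).
\end{equation}
From \eqref{inter}, (ii) and $\hbar\le\tau$ we obtain
\begin{equation}
\|\cU(t)\|=O(1),\qquad \|\cR(t)\|_1=O(\tau^{r-2-2n}).
\end{equation}
At $t=0$, the last relation in \eqref{chart} shows that each summand maps $\Phi$ to $\cQ(\chi)\Phi\cQ(\chi')$, up to $O(\hbar^r)$. Thus $\|\cU(0)-1\|=O(\hbar^r)$. Since $N^2=O(\hbar^{-2n})$, also $\|\cU(0)-1\|_1=O(\hbar^{r-2n})$.

Duhamel's formula reads
\begin{equation}
e^{-t\cP}\cU(0)=\cU(t)-\int_0^tds\;e^{-(t-s)\cP}\cR(s).
\end{equation}
For small $\hbar$ the inverse of $\cU(0)$ is uniformly bounded. Gronwall's inequality then gives $\|e^{-t\cP}\|\le C$ for $t\le1$. No positivity of $\cP$ is needed here. Using the same formula in trace norm, we conclude that
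\begin{equation}\label{err}
\|e^{-t\cP}-\cU(t)\|_1=O(\tau^{r-2n}).
\end{equation}

\paragraph{Computation of the trace.}
By \eqref{inter}, the trace of a summand of $\cU(t)$ is $\Tr\Pi\Op(e)+O(\hbar^\infty)$. The trace of a product of two Weyl operators is the integral of the product of their symbols. Since $\psi(p)\psi'(q)=1$ on $\Sigma$, we get $(2\pi)^{-2n}\int dy\,d\xi\,\tr e$. Rescaling $\xi$ by $\sqrt t$ and using \eqref{err} gives \eqref{heat}, with
\begin{equation}\label{Bj}
B_j(L)=\pi^{-n}\sum_{(\chi,\chi')}\int dy\,d\xi\;\tr\big(e_je^{-t\lambda}\big)\Big|_{t=1,\ \hbar=L}.
\end{equation}
By \eqref{schwartz}, the $j$-th term of \eqref{heat} is $O(\tau^{j-2n})$. So the formula holds for smaller $r$ as well.

The integrand of \eqref{Bj} is defined for all real $L$ and is supported in a fixed compact set in $y$. Together with its $L$-derivatives it has Gaussian decay in $\xi$, locally uniformly in $L$. Hence $B_j$ is smooth.

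\paragraph{Properties (a)--(d).}
The substitution $(L,\xi)\to(-L,-\xi)$ fixes $p$, $q$ and $\lambda$. It multiplies \eqref{mono} by $(-1)^{m+|\alpha|}=(-1)^j$, which gives the parity. Setting $\hbar=0$ at fixed $(y,\xi,t)$ commutes with every step of the recursion. It turns \eqref{z} into the Weyl symbol of $iE^a$, and $\bar w$ into $w(y)$. The recursion then becomes the usual one for the symbol of $e^{-tP}\chi\chi'$. Since $\sum\chi\chi'=1$, we obtain $B_j(0)=a_j$. This proves (a).

Part (b) follows from $dp\,dq=L^{2n}dy\,d\xi$ and $\sum\chi(p)\chi'(q)=1$.

For (c), let $\{\cdot,\cdot\}_-$ be the Poisson bracket in $p$ minus that in $q$. It is globally defined on $\cM\times\cM$. If $\kappa_1=\kappa_1'=0$, the first step of the recursion gives
\begin{equation}
e_1=-i\hbar t\Big(\tfrac12\{\lambda,e_0\}_-+\tfrac12\{\bar w,z^az^a\}_-\,e_0+2\bar w\,\pi(\{z,z\}_-)\,e_0\Big).
\end{equation}
Summing over pairs replaces $e_0$ by 1, which removes the first term. The last term is traceless. The middle term times $e^{-t\lambda}$ is the bracket of $\bar w$ with a function of $\bar w$ and $z^az^a$, so its integral over $\cM\times\cM$ vanishes.

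Finally, the initial data contain no generator of $\pi$. Each generator introduced by the recursion raises the degree by at least 1 and is followed by an integration in $t$. So $e_j$ contains products of at most $j$ generators, and every term with a generator has $l\ge1$ in \eqref{mono}. Dividing such a term by $t$ and applying \eqref{schwartz} proves (d). \qed

\section*{Appendix B: Expressing $\cL_2$ through curvature}
\addcontentsline{toc}{section}{Appendix B: Expressing $\cL_2$ through curvature}

We prove \eqref{KSform}. Related identities between multiple commutators and curvature were obtained in \cite{BS1}.

Fix a point, and a $g$-orthonormal frame $e_i$ which is parallel along the geodesics from that point. Its connection forms $\omega_{ij}(v)=g(\nabla_ve_i,e_j)$ vanish at the point, and there $e_l\,\omega_{ij}(e_m)=-\frac12R_{ijlm}$. Our convention is $R_{1212}=1$ on the unit sphere. The first Bianchi identity gives $R_{ijlm}\theta_{il}\theta_{jm}=\frac12R_{\theta\theta}$. We abbreviate $Y=\nabla_k\theta_{ij}\nabla_j\theta_{ik}$.

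\paragraph{The Ricci scalar.}
The vector fields $E_i=\theta_{ij}e_j$ are orthonormal for $G$. By the Jacobi identity, $[E_i,E_j]=C_{ijk}E_k$ with
\begin{equation}
C_{ijk}=\nabla_k\theta_{ij}+\omega_{jk}(E_i)-\omega_{ik}(E_j).
\end{equation}
Invariance of $\Omega$ means $\nabla_j\theta_{ij}=E_i\sigma$, so that $c_i:=C_{ijj}=E_i\sigma-\omega_{ij}(E_j)$. At the chosen point, $E_iE_i=e^\sigma\Delta_{\Gt}$. The formula for the scalar curvature in an orthonormal frame gives
\begin{equation}
\begin{split}
R[G]&=2E_ic_i-c_ic_i-\tfrac14C_{ijk}C_{ijk}-\tfrac12C_{ijk}C_{ikj}\\
&=e^\sigma\big(2\Delta_{\Gt}\sigma-|d\sigma|^2_{\Gt}\big)+\tfrac12R_{\theta\theta}-\tfrac14|\nabla\theta|_g^2-\tfrac12Y .
\end{split}
\end{equation}
On the other hand $G_{\mu\nu}=e^{-\sigma}\Gt_{\mu\nu}$, so that $R[G]=e^\sigma\big(R[\Gt]+3\Delta_{\Gt}\sigma-\frac32|d\sigma|^2_{\Gt}\big)$. Therefore
\begin{equation}\label{B1}
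|\nabla\theta|_g^2=e^\sigma\big(-4R[\Gt]-4\Delta_{\Gt}\sigma+2|d\sigma|^2_{\Gt}\big)+2R_{\theta\theta}-2Y .
\end{equation}

\paragraph{The vector $J$.}
At the point, $J=E_iE_ix$. Its tangential part is $J^T_j=\theta_{ik}\nabla_k\theta_{ij}$ and its normal part is $G^{jk}K_{jk}$. Both expressions are tensorial, so they hold everywhere. Taking the divergence of the first and commuting the derivatives gives
\begin{equation}\label{B2}
\operatorname{div}_gJ^T=Y+e^\sigma\Delta_{\Gt}\sigma+G^{jk}R_{jk}[g]-\tfrac12R_{\theta\theta}.
\end{equation}

\paragraph{The embedding.}
We differentiate $\Theta^{ab}=\theta_{ij}\,e_i(x^a)\,e_j(x^b)$ and separate tangential and normal components. With the Gauss equation $R_{jk}[g]=H\cdot K_{jk}-K_{ij}\cdot K_{ik}$, this gives
\begin{equation}\label{B3}
|d\Theta|_g^2=|\nabla\theta|_g^2+2G^{jk}K_{ij}\cdot K_{ik}
=|\nabla\theta|_g^2+2H\cdot J-2G^{jk}R_{jk}[g].
\end{equation}
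Insert \eqref{B1} into \eqref{B3} and eliminate $Y$ by \eqref{B2}. The Ricci tensor of $g$ cancels, and we are left with
\begin{equation}
|d\Theta|_g^2=e^\sigma\big(-4R[\Gt]-2\Delta_{\Gt}\sigma+2|d\sigma|^2_{\Gt}\big)+R_{\theta\theta}+2H\cdot J-2\operatorname{div}_gJ^T .
\end{equation}
Substituting this into \eqref{L2} yields \eqref{KSform}.

\end{document}
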